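\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools,lmodern}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CE}{C_{\mathrm E}}
\newcommand{\dd}{{\,\mathrm{d}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[The Berry-Esseen constant for Bernoulli convolutions]
{On the optimal Berry-Esseen constant\\ for Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berry-Esseen inequality for sums of independent, not necessarily identically distributed, Bernoulli variables is shown to hold with Esseen's constant $(\sqrt{10}+3)/(6\sqrt{2\pi})=0.4097\ldots$, which is optimal. There is no restriction on the number of summands or on their success probabilities.

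More precisely, for each number of summands, the ratio of the Kolmogorov distance to the Lyapunov fraction is shown to be maximal only at translated binomial laws, to which a theorem of Schulz~(2016) applies.

Consequences concern laws with real-rooted generating functions, and sums of independent binomial, hypergeometric, and Poisson variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Aim}
The best constant in the Berry-Esseen inequality is conjectured to equal Esseen's lower bound
\[
 \CE\ \coloneqq\ \frac{\sqrt{10}+3}{6\sqrt{2\pi}}\ =\ 0.4097\ldots
\]
Schulz~\cite{Schulz} proved the conjectured inequality for binomial laws. Here we prove it for all Bernoulli convolutions, also called Poisson binomial laws. The best constant previously available for this whole class was, as far as we know, Shevtsova's general bound $0.5583$. The conjecture for arbitrary summands is not decided here.

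\subsection{Background: Esseen's constant}
Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Consider a sum of independent random variables with distribution function $F$, mean $\mu$, and variance $\sigma^2>0$. Let $\beta$ be the sum of the third centred absolute moments of the summands, and put $G(s)\coloneqq\Phi((s-\mu)/\sigma)$ for $s\in\R$. The Berry-Esseen theorem provides a finite absolute constant $C$ with
\begin{equation}\label{Eq:BE}
 \|F-G\|_\infty\ \le\ C\,\frac{\beta}{\sigma^3}.
\end{equation}
Esseen~\cite{Esseen} showed that necessarily $C\ge\CE$, by considering binomial laws with success probability $(4-\sqrt{10})/2$ and a growing number of trials. The conjecture that $C=\CE$ is admissible is usually attributed to Zolotarev. Shevtsova~\cite{Shev2013,Shev2014} obtained \eqref{Eq:BE} with $C=0.5583$ in general, and with $C=0.4690$ for identically distributed summands.

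Two asymptotic results support the conjecture. Chistyakov~\cite{Chistyakov} proved that $C$ may be replaced by $\CE+o(1)$ as $\beta/\sigma^3\to0$. Recently He and Cheng~\cite{HeCheng} proved \eqref{Eq:BE} with $C=\CE$ for identically distributed summands whose number exceeds an absolute constant.

Sharp inequalities valid for every number of summands were first obtained for binomial laws. Hipp and Mattner~\cite{HM} found the optimal constant $1/\sqrt{2\pi}$ in the symmetric case. Bounds close to $\CE$ for arbitrary binomial laws are given in~\cite{NagCheb} and~\cite{ZNC}. The definitive result, which we will use, is Schulz's~\cite[Theorem~1]{Schulz}: for the binomial law with $N\in\N$ trials and success probability $p\in\mathopen]0,1\mathclose[$, we have
\begin{equation}\label{Eq:Schulz}
 \|F-G\|_\infty\ \le\ \CE\,\frac{p^2+(1-p)^2}{\sqrt{Np(1-p)}}.
\end{equation}
For unequal success probabilities, explicit bounds of a different kind, concerning corrected normal approximations and large variances, were given by Neammanee~\cite{Neammanee}.

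\subsection{Bernoulli convolutions}
For $n\in\N$ and $p\in[0,1]^n$, let $P_p$ be the law of a sum of $n$ independent Bernoulli variables with success probabilities $p_1,\ldots,p_n$, and let $F_p$ be its distribution function. With $q_j\coloneqq1-p_j$ and $d_j\coloneqq q_j-p_j$, the quantities introduced above are
\begin{equation}\label{Eq:moments}
 \mu=\sum_{j=1}^n\frac{1-d_j}2,\qquad
 \sigma^2=\sum_{j=1}^n\frac{1-d_j^2}4,\qquad
 \beta=\sum_{j=1}^np_jq_j(p_j^2+q_j^2)=\sum_{j=1}^n\frac{1-d_j^4}8 .
\end{equation}
We call an index $j$ \emph{active} if $0<p_j<1$. If $\sigma>0$, then $\rho\coloneqq\beta/\sigma^2$ is a weighted mean of the numbers $(1+d_j^2)/2$ with $j$ active, and hence
\begin{equation}\label{Eq:rho}
 \tfrac12\ \le\ \rho\ \le\ \max\big\{\tfrac12(1+d_j^2): j\text{ active}\big\}\ <\ 1 .
\end{equation}
Writing $G_p$ for the normal distribution function with mean $\mu$ and variance $\sigma^2$, we put
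\begin{equation}\label{Eq:Def_Cn}
 C_n\ \coloneqq\ \sup\Big\{\frac{\sigma^3}{\beta}\,\|F_p-G_p\|_\infty\,:\,p\in[0,1]^n,\ \sigma>0\Big\}.
\end{equation}

\begin{Lem}\label{Lem:basics}
Let $R(p,k)\coloneqq\frac{\sigma^3}{\beta}\big(F_p(k)-G_p(k)\big)$ if $\sigma>0$, and $R(p,k)\coloneqq0$ otherwise.

\smallskip\noindent{\rm\textbf{(a)}} If $\sigma>0$, then $\frac{\sigma^3}{\beta}\|F_p-G_p\|_\infty$ is the largest of the numbers $R(p,k)$ and $R(q,k)$ with $k\in\{0,\ldots,n\}$.

\smallskip\noindent{\rm\textbf{(b)}} $R$ attains its supremum $C_n$ on $[0,1]^n\times\{0,\ldots,n\}$.

\smallskip\noindent{\rm\textbf{(c)}} We have $C_n>0.37$ for $n\ge1$, and $C_n>0.39$ for $n\ge3$.
\end{Lem}
\begin{proof}
(a) The distance $\|F_p-G_p\|_\infty$ is the largest of the differences $F_p(k)-G_p(k)$ and $G_p(k)-F_p(k-1)=F_q(n-k)-G_q(n-k)$ with $k\in\{0,\ldots,n\}$. Passing from $p$ to $q$ changes neither $\sigma$ nor $\beta$.

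(b) By \eqref{Eq:rho} we have $|R|\le2\sigma$, so $R$ is continuous on its compact domain.

(c) The sequence $(C_n)$ is nondecreasing, and we have $R(\frac25,0)=0.3701\ldots$ for $n=1$ and $R((\frac25,\frac25,\frac25),1)=0.3935\ldots$ for $n=3$.
\end{proof}

\subsection{The main result}

\begin{Thm}\label{Thm:Main}
{\rm\textbf{(a)}} For $n\in\N$ and $p\in[0,1]^n$ with $\sigma>0$, we have
\begin{equation}\label{Eq:Main}
 \|F_p-G_p\|_\infty\ \le\ \frac{\sqrt{10}+3}{6\sqrt{2\pi}}\cdot
 \frac{\sum_{j=1}^np_jq_j(p_j^2+q_j^2)}{\big(\sum_{j=1}^np_jq_j\big)^{3/2}},
\end{equation}
and no smaller constant independent of $n$ and $p$ is admissible.

\smallskip\noindent{\rm\textbf{(b)}} For each $n\in\N$, the supremum in \eqref{Eq:Def_Cn} is attained. Whenever it is attained at $p$, the $p_j$ with $j$ active are all equal, so that $P_p$ is a translated binomial law.
\end{Thm}

Part (b) identifies $C_n$ as the best constant in \eqref{Eq:BE} for binomial laws with at most $n$ trials. Its proof uses none of the Berry-Esseen type results quoted above. Inequality \eqref{Eq:Schulz} and Esseen's lower bound are needed only to pass from (b) to (a).

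Let $\mathcal B$ be the class of all laws on $\Z$ which are limits, weakly and together with their finite third absolute moments, of integer translates of Bernoulli convolutions. It contains the binomial and the Poisson laws, and by \cite{VatMik} also the hypergeometric ones.

\begin{Cor}\label{Cor:Main}
{\rm\textbf{(a)}} Inequality \eqref{Eq:BE} holds with $C=\CE$ for independent summands of the form $a_j+hY_j$, where $a_j\in\R$, the factor $h>0$ does not depend on $j$, and the law of each $Y_j$ belongs to $\mathcal B$. In particular, it holds for two-point summands with a common span.

\smallskip\noindent{\rm\textbf{(b)}} If the generating function of a law with variance $\sigma^2>0$ and fourth cumulant $\kappa_4$ is a polynomial with only real zeros, then
\[
 \|F-G\|_\infty\ \le\ \CE\,\frac{2\sigma^2+\kappa_4}{3\sigma^3}\ <\ \frac{\CE}{\sigma},
\]
and the constant in the first inequality is optimal.

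\smallskip\noindent{\rm\textbf{(c)}} Inequality \eqref{Eq:Main} remains true for $n=\infty$ if $\sum_{j=1}^\infty p_j<\infty$ and $\sigma>0$.
\end{Cor}

Part (b) gives the sharp Lyapunov type error bound in Harper's method \cite{Harper,Pitman}, and requires no knowledge of the zeros beyond their being real. Part (c) covers the number of points of a determinantal process with a Hermitian trace class kernel, the $p_j$ being the eigenvalues, see~\cite{HKPV}. The proofs of the theorem and the corollary conclude section~\ref{Sec:4}.

\subsection{The method of proof}
We vary two success probabilities of an extremal law and keep the others fixed. This device goes back to Chebyshev and to Hoeffding~\cite{Hoeffding}, who showed that an expectation under $P_p$ with $\mu$ prescribed is maximized by a translated binomial law. That result does not apply here, since $\sigma$ and $\beta$ vary as well.

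Suppose that $p_1\neq p_2$ are active. Then $d_1+d_2$ and $d_1d_2$ are local coordinates in which $F_p(k)$ is affine. At a maximizer of $R$, this affine function touches $G_p(k)+C_n\beta/\sigma^3$ from below. So the gradients agree, and the latter function has a positive semidefinite Hessian. But $\beta$ is a concave quadratic function of $d_1d_2$, and for a suitable choice of the two indices this forces $\sigma<1.07$, see Lemma~\ref{Lem:sigma}. Thus no asymptotic expansion is required.

For the remaining small variances, the same conditions force the law of the other summands to have a large downward step between two adjacent point masses, see Lemma~\ref{Lem:key}. This is excluded by the standard inequalities of section~\ref{Sec:2}. The few facts needed about $\phi$ are collected in section~\ref{Sec:3}.

\section{Some standard probabilistic inequalities}\label{Sec:2}

The Fourier argument for the following bound is well known, see for example~\cite{BCV}.

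\begin{Lem}\label{Lem:atom}
Each point mass of a Bernoulli convolution with variance $v$ is at most $U(v)\coloneqq\exp(-v+v^2/4)$. The function $U$ is convex, and it is decreasing on $[0,2]$.
\end{Lem}
\begin{proof}
We have $|q_j+p_j\mathrm e^{\mathrm it}|^2=1-2p_jq_j(1-\cos t)\le\exp(-2p_jq_j(1-\cos t))$. By Fourier inversion, each point mass is therefore at most
\[
 \frac1{2\pi}\int_{-\pi}^{\pi}\mathrm e^{-v(1-\cos t)}\dd t
 \ =\ \mathrm e^{-v}\sum_{i=0}^\infty\frac{(v^2/4)^i}{(i!)^2}\ \le\ U(v).
\]
The claims about $U$ follow from the corresponding ones for $\log U$.
\end{proof}

\begin{Lem}\label{Lem:tail}
Let $f$ be the counting density of a Bernoulli convolution, and let $k\in\Z$ with $f(k-1)>0$. Then $\sum_{i\ge k}f(i)\le f(k)/f(k-1)$.
\end{Lem}
\begin{proof}
By Newton's inequalities, $f$ is log-concave on its support, which is an interval in $\Z$, see~\cite{Pitman}. Hence $f(i)\le f(i-1)f(k)/f(k-1)$ for $i\ge k$. Summing over $i$ yields the claim.
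\end{proof}

The next lemma, needed only for Corollary~\ref{Cor:Main}(a), is due to Cox and Kemperman~\cite{CoxKem}.

\begin{Lem}\label{Lem:CK}
If $X$ and $Y$ are independent and centred, with finite third absolute moments, then $\E|X|^3+\E|Y|^3\le\E|X+Y|^3$.
\end{Lem}
\begin{proof}
The function $g(s)\coloneqq\E|s+Y|^3-|s|^3$ satisfies $g''(s)=6\,(\E|s+Y|-|s|)\ge0$. Hence $\E g(X)\ge g(0)$.
\end{proof}

\section{Normal density inequalities}\label{Sec:3}

For $z\in\R$, we put
\begin{align*}
 \eta(z)&\coloneqq(3z-z^3)\phi(z), & \psi(z)&\coloneqq\tfrac16(3z+z^3)\phi(z),\\
 J(z)&\coloneqq\tfrac13\int_0^zt^4\phi(t)\dd t, & \omega(z)&\coloneqq\tfrac16(1-z^2)\phi(z)-J(z).
\end{align*}

\begin{Lem}\label{Lem:normal}
{\rm\textbf{(a)}} We have $\eta<0.551$, $\psi>-0.175$, and $2\psi=\Phi-\frac12-J$ on $\R$.

\smallskip\noindent{\rm\textbf{(b)}} We have $\psi(z)>0.095$ for $z\in[\frac12,1]$.

\smallskip\noindent{\rm\textbf{(c)}} We have $J(z)<0.001$ and $\omega(z)>0.018$ for $z\le\frac12$.
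\end{Lem}
\begin{proof}
(a) Since $\eta'(z)=(z^4-6z^2+3)\phi(z)$, the local maxima of $\eta$ are at $(3-\sqrt6)^{1/2}$ and $-(3+\sqrt6)^{1/2}$, with the values $0.5505\ldots$ and $0.14\ldots$. Since $\psi'(z)=\frac16(3-z^4)\phi(z)$, the minimum of $\psi$ is $\psi(-3^{1/4})=-0.1741\ldots$. The identity follows by differentiation.

(b) The function $\psi$ increases on $[0,1]$, and $\psi(\frac12)=0.0953\ldots$.

(c) We have $J(z)\le J(\frac12)\le\phi(0)/480<0.001$. Further,
\[
 \omega'(z)\ =\ -\tfrac16\,z\,(z+1)(2z^2-3z+3)\,\phi(z),
\]
with the quadratic factor positive. So the minimum of $\omega$ on $\mathopen]-\infty,\frac12]$ is attained at $-1$ or at $\frac12$, and we have $\omega(-1)=\Phi(1)-\frac12-\frac43\phi(1)=0.0187\ldots$ and $\omega(\frac12)=0.043\ldots$.
\end{proof}

\section{Lemmas on extremal laws, proof of the main result}\label{Sec:4}

In the lemmas of this section, we fix $n\in\N$, put $C\coloneqq C_n$, and let $(p,k)$ be a maximizer of $R$. With $F\coloneqq F_p(k)$ and $z\coloneqq(k-\mu)/\sigma$, we thus have
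\begin{equation}\label{Eq:value}
 F-\Phi(z)\ =\ \frac{C\rho}{\sigma}.
\end{equation}
We \emph{assume that the $p_j$ with $j$ active are not all equal}, and will derive a contradiction.

Let $N\ge2$ be the number of active indices. By Lemma~\ref{Lem:basics}(c), we have $C>0.37$, and even $C>0.39$ if $N\ge3$. We arrange the indices so that $1$ and $2$ are active, $|d_1|$ is maximal among the active indices, and $d_2\neq d_1$. We put
\[
 x\coloneqq\frac{d_1+d_2}2,\qquad y\coloneqq d_1d_2,\qquad Q\coloneqq d_1^2+d_1d_2+d_2^2=4x^2-y,
\]
so that $|x|<1$ and $y<x^2$. Let $f$, $\nu$, and $v$ be the counting density, the mean, and the variance of the convolution of the factors with indices $j\ge3$, this being the Dirac measure at $0$ if $n=2$. Finally, let
\[
 A\coloneqq f(k),\qquad B\coloneqq f(k-1),\qquad m\coloneqq B-A,\qquad T\coloneqq\sum_{i\ge k}f(i).
\]
Conditioning on the first two summands gives $F=1-T+q_1q_2A-p_1p_2B$, that is,
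\begin{equation}\label{Eq:F}
 F\ =\ 1-T-\frac{1+y}4\,m+\frac x2\,(A+B).
\end{equation}
From \eqref{Eq:moments} we get
\begin{equation}\label{Eq:moments_xy}
 \mu=\nu+1-x,\qquad \sigma^2=v+\tfrac12-x^2+\tfrac12y,\qquad
 \beta=\beta_0-2x^4+2x^2y-\tfrac14y^2,
\end{equation}
where $\beta_0$ does not depend on $p_1$ and $p_2$.

\begin{Lem}\label{Lem:variation}
We have
\begin{align}
 m&\ =\ \frac{z\phi(z)}{\sigma^2}+\frac{C(3\rho-2Q)}{\sigma^3},\label{Eq:first_1}\\
 \sigma A&\ =\ \phi(z)-\big(\tfrac12-x\big)\sigma m+\frac{2Cxy}{\sigma^2},\label{Eq:first_2}\\
 8\sigma^2+12Q&\ \le\ 15\rho+\frac{\sigma\,\eta(z)}{C},\label{Eq:second_0}
\end{align}
and, for every $\lambda\in\R$,
\begin{equation}\label{Eq:second}
 2\sigma^2m\ \ge\ \frac{8C\sigma}3+\frac{C\rho}\sigma+2\psi(z)+\frac\sigma3\,\Lambda(\lambda),
\end{equation}
where
\[
 \Lambda(\lambda)\ \coloneqq\ 2\lambda(1-z^2)\phi(z)-C(3\rho+4y)\lambda^2-16C\lambda x+\frac{12C\lambda xy}{\sigma^2}.
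\]
\end{Lem}
\begin{proof}
The numbers $d_1$ and $d_2$ are the zeros of $s^2-2xs+y$. They are distinct and lie in $\mathopen]-1,1\mathclose[$, and these properties persist under small changes of $(x,y)$. So for given $a,r\in\R$ and all small $|t|$, we may replace $(x,y)$ by
\[
 \big(x+at,\ y+4(ax-r)t\big),
\]
keeping $k$ and the $p_j$ with $j\ge3$ fixed. Let primes denote derivatives with respect to $t$ at $0$. Then \eqref{Eq:F} and \eqref{Eq:moments_xy} yield $\mu'=-a$, $\mu''=0$, and
\begin{align*}
 F'&=a\big(A+(\tfrac12-x)m\big)+rm, & F''&=0,\\
 (\sigma^2)'&=-2r, & (\sigma^2)''&=-2a^2,\\
 \beta'&=2axy-2rQ, & \beta''&=4a^2y-16arx-8r^2 .
\end{align*}
Hence $z'=a/\sigma+rz/\sigma^2$ and $z''=a^2z/\sigma^2+2ar/\sigma^3+3r^2z/\sigma^4$, and therefore
\[
 \big(\Phi(z)\big)'=\Big(\frac a\sigma+\frac{rz}{\sigma^2}\Big)\phi(z),\qquad
 \big(\Phi(z)\big)''=\frac{2ar(1-z^2)\phi(z)}{\sigma^3}+\frac{r^2\eta(z)}{\sigma^4}.
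\]
For $L\coloneqq\beta/\sigma^3$, we get in the same way
\begin{align*}
 \sigma^3L'&=2axy+r(3\rho-2Q),\\
 \sigma^3L''&=(3\rho+4y)a^2-16arx-8r^2+\frac{12arxy+(15\rho-12Q)r^2}{\sigma^2}.
\end{align*}
By the definition of $C$, the function $\Phi(z)+CL-F$ of $t$ is nonnegative, and it vanishes at $0$. So its first derivative is zero, which for $(a,r)=(0,1)$ and $(1,0)$ gives \eqref{Eq:first_1} and \eqref{Eq:first_2}. Its second derivative is nonnegative, which for $(a,r)=(-\lambda,1)$ reads
\begin{equation}\label{Eq:second_raw}
 \frac{\eta(z)}\sigma+\frac{C(15\rho-12Q)}{\sigma^2}\ \ge\ 8C+\Lambda(\lambda).
\end{equation}
The case $\lambda=0$ is \eqref{Eq:second_0}. By \eqref{Eq:first_1} and $6z\phi(z)-\eta(z)=6\psi(z)$, the left hand side of \eqref{Eq:second_raw} equals $6\sigma m-6\psi(z)/\sigma-3C\rho/\sigma^2$. Multiplying by $\sigma/3$ now yields \eqref{Eq:second}.
\end{proof}

Taking $\lambda=0$ in \eqref{Eq:second} and using $\rho\ge\frac12$, we obtain in particular
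\begin{equation}\label{Eq:sigma_m}
 \sigma m\ \ge\ \frac{4C}3+\frac{C}{4\sigma^2}+\frac{\psi(z)}\sigma .
\end{equation}

\begin{Lem}\label{Lem:sigma}
We have $0.41<\sigma m\le\sigma B\le\sigma<1.07$.
\end{Lem}
\begin{proof}
We have $Q\ge\frac34d_1^2$, and $15\rho\le7.5\,(1+d_1^2)$ by \eqref{Eq:rho} and the choice of the index $1$. Thus \eqref{Eq:second_0} and Lemma~\ref{Lem:normal}(a) give $8\sigma^2\le7.5+1.49\,\sigma$, and hence $\sigma<1.07$. By \eqref{Eq:sigma_m} and the same lemma,
\[
 \sigma m\ >\ 0.493+\frac{0.0925}{\sigma^2}-\frac{0.175}\sigma
 \ \ge\ 0.493-\frac{0.175^2}{0.37}\ >\ 0.41 .
\]
Finally, $m\le B\le1$.
\end{proof}

\begin{Lem}\label{Lem:B}
We have $\sigma B\le\frac23$ if $N\ge3$, and $\sigma B\le\sigma\le1/\sqrt2$ if $N=2$.
\end{Lem}
\begin{proof}
The second claim is clear from \eqref{Eq:moments}. Let $N\ge3$, and suppose that $\sigma B>\frac23$. Then $B>0.623$ by Lemma~\ref{Lem:sigma}. Since $v<2$ and $U(0.55)=0.622\ldots$, Lemma~\ref{Lem:atom} shows that $v<0.55$.

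There is an active index $j\ge3$, and so $B\le\max\{p_j,q_j\}\le(1+|d_1|)/2$. Hence
\[
 v\ \ge\ \sigma^2-\frac12+\frac{d_1^2}4\ >\ \frac4{9B^2}-\frac12+\Big(B-\frac12\Big)^2 .
\]
The right hand side is convex in $B$. Its tangents at $1$ and at $\frac34$ give
\[
 v\ >\ \tfrac7{36}-\tfrac19(1-B)\ >\ 0.15\qquad\text{and}\qquad v\ >\ 1.557-1.607\,B .
\]
Thus $v\in[0.15,\,0.55]$ and $v+1.607\,U(v)>1.557$. But the left hand side of this last inequality is convex in $v$, with the values $1.540\ldots$ at $0.15$ and less than $1.551$ at $0.55$. This is a contradiction.
\end{proof}

\begin{Lem}\label{Lem:z}
We have $z<\frac12$.
\end{Lem}
\begin{proof}
By \eqref{Eq:value}, we have $1-\Phi(z)\ge C\rho/\sigma>0.17>1-\Phi(1)$, and so $z<1$. If $z\ge\frac12$, then \eqref{Eq:sigma_m} and Lemma~\ref{Lem:normal}(b) give
\[
 \sigma m\ >\ 0.52+\frac{0.0975}{1.07^2}+\frac{0.095}{1.07}\ >\ 0.69\qquad\text{if }N\ge3,
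\]
and $\sigma m>0.493+0.185+0.095\sqrt2>0.8$ if $N=2$. Both contradict Lemma~\ref{Lem:B}.
\end{proof}

Let us put
\[
 c\ \coloneqq\ 2\sigma^2+\tfrac14\qquad\text{and}\qquad\epsilon(w)\ \coloneqq\ \frac{0.084}{w}-0.105\quad\text{ for }w>0 .
\]
Lemmas~\ref{Lem:sigma} and \ref{Lem:B} yield $0.41<\sigma B<0.71$, and hence
\begin{equation}\label{Eq:eps}
 0.013\ <\ \epsilon(\sigma B)\ <\ 0.1 .
\end{equation}

\begin{Lem}\label{Lem:key}
We have
\begin{equation}\label{Eq:key}
 cm+T+\epsilon(\sigma B)\ \ge\ 0.518+C\Big(\frac{8\sigma}3-\frac1{16\sigma}\Big).
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{Eq:value} and Lemma~\ref{Lem:normal}(a), we have $C\rho/\sigma+2\psi(z)=F-\frac12-J(z)$. Inserting this and \eqref{Eq:F} into \eqref{Eq:second}, we get
\begin{equation}\label{Eq:key_raw}
 cm+T\ \ge\ \frac12+\frac{8C\sigma}3-J(z)+\frac x2(A+B)-\frac{ym}4+\frac\sigma3\,\Lambda(\lambda)
 \qquad\text{for }\lambda\in\R .
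\end{equation}

Let first $x\ge0$. Then $y\le x$ and $0<m\le A+B$, so that $\frac x2(A+B)\ge\frac{ym}4$. We take $\lambda=0$, and Lemmas~\ref{Lem:z} and \ref{Lem:normal}(c) give $cm+T\ge0.499+8C\sigma/3$. This implies \eqref{Eq:key}, since $C/(16\sigma)>0.02$ and $\epsilon(\sigma B)>0$.

Let now $u\coloneqq-x>0$. We take $\lambda=1/(4\sigma)$, for which
\[
 \frac\sigma3\,\Lambda(\lambda)\ =\ \frac{(1-z^2)\phi(z)}6-\frac{C\rho}{16\sigma}-\frac{Cy}{12\sigma}+\frac{4Cu}3-\frac{Cuy}{\sigma^2}.
\]
Using $\rho\le1$, $A+B\le1$, and $\omega(z)>0.018$ in \eqref{Eq:key_raw}, we obtain \eqref{Eq:key} with $\epsilon(\sigma B)$ replaced by
\[
 E\ \coloneqq\ \Big(\frac12-\frac{4C}3\Big)u+y\Big(\frac m4+\frac{C}{12\sigma}+\frac{Cu}{\sigma^2}\Big).
\]
So it remains to prove $E\le\epsilon(\sigma B)$. If $y\le0$, then $E<0.007$, and \eqref{Eq:eps} suffices.

Let finally $y>0$. Then \eqref{Eq:first_2} and $\phi<0.4$ give
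\begin{equation}\label{Eq:A_nonneg}
 \sigma A+\big(\tfrac12+u\big)\sigma m+\frac{2Cuy}{\sigma^2}\ <\ 0.4,
\end{equation}
with all three terms on the left nonnegative. Since $\sigma m>0.41$, this yields $u<\frac12$. Then, by $B=A+m$, it also yields
\begin{equation}\label{Eq:u_B}
 \big(\tfrac12+u\big)\sigma B\ <\ 0.4 .
\end{equation}
Next, we claim that $y\le\sigma^2/4$. If $u\le\frac13$, then $y\le\frac19$, and \eqref{Eq:moments_xy} gives $\sigma^2\ge\frac7{18}+\frac y2\ge4y$. If $u>\frac13$, then \eqref{Eq:A_nonneg} gives
\[
 \frac y{\sigma^2}\ <\ \frac{0.195-0.41\,u}{0.74\,u}\ <\ \frac{0.175}{0.74}\ <\ \frac14 .
\]
Together with $y\le u^2$, the claim implies $y\le u\sigma/2$. Hence, using $\sigma m<0.71$ and $C>0.37$ at the second step and \eqref{Eq:u_B} at the third,
\[
 E\ \le\ u\Big(\frac12-\frac{4C}3+\frac{\sigma m}8+\frac C{24}+\frac C4\Big)
 \ \le\ 0.21\,u\ \le\ 0.21\Big(\frac{0.4}{\sigma B}-\frac12\Big)\ =\ \epsilon(\sigma B).\qedhere
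\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
(b) By Lemma~\ref{Lem:basics}(a) and (b), it is enough to refute the assumption made at the beginning of this section. Since $\sigma>0.41$, the factor of $C$ in \eqref{Eq:key} is positive, so we may replace $C$ there by a lower bound.

\smallskip
\emph{The case $N\ge3$.} Lemma~\ref{Lem:tail} gives $T\le A/B=1-m/B$. With $C>0.39$, inequality \eqref{Eq:key} therefore implies
\begin{equation}\label{Eq:final}
 1+\frac mB\,(cB-1)+\epsilon(\sigma B)\ \ge\ 0.518+1.04\,\sigma-\frac{0.0244}\sigma .
\end{equation}

If $\sigma\le0.61$, then $c<1$. By Lemma~\ref{Lem:sigma} and \eqref{Eq:eps}, the left hand side of \eqref{Eq:final} is then at most
\[
 1.1-m(1-c)\ \le\ 1.1-\frac{0.41}\sigma\Big(\frac34-2\sigma^2\Big).
\]
So \eqref{Eq:final} yields $0.22\,\sigma+0.2831/\sigma\le0.582$. This is false, as the function on the left decreases on $\mathopen]0,\,0.61]$ and has the value $0.598\ldots$ at $0.61$.

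If $\sigma>0.61$ and $cB\le1$, then the left hand side of \eqref{Eq:final} is less than $1.1$, while the right hand side exceeds $1.11$.

If $\sigma>0.61$ and $cB>1$, then, by $m\le B$, the left hand side of \eqref{Eq:final} is at most
\[
 cB+\epsilon(\sigma B)\ =\ \Big(2\sigma+\frac1{4\sigma}\Big)w+\epsilon(w)\qquad\text{with }w\coloneqq\sigma B .
\]
This expression is increasing in $w\ge0.41$, and Lemma~\ref{Lem:B} gives $w\le\min\{\sigma,\frac23\}$. Hence \eqref{Eq:final} yields
\begin{alignat*}{2}
 2\sigma^2-1.04\,\sigma+\frac{0.1084}\sigma&\ \ge\ 0.373&\qquad&\text{if }\sigma\in[0.61,\tfrac23],\\
 0.294\,\sigma+\frac{0.192}\sigma&\ \ge\ 0.497&&\text{if }\sigma\in[\tfrac23,\,1.07].
\end{alignat*}
Both left hand sides are convex in $\sigma$. At the endpoints of the respective intervals, the first has the values $0.287\ldots$ and $0.358\ldots$, and the second has the values $0.484$ and $0.494\ldots$. So both inequalities are false.

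\smallskip
\emph{The case $N=2$.} Now $f$ is the density of a Dirac measure, and $m>0$ forces $m=B=1$, $A=T=0$, and $\nu=k-1$. With $C>0.37$, inequality \eqref{Eq:key} implies
\[
 2\sigma^2-0.986\,\sigma+\frac{0.108}\sigma\ \ge\ 0.373 .
\]
The left hand side is convex, with the values $0.195\ldots$ at $0.41$ and $0.344\ldots$ at $0.63$. Thus $\sigma>0.63$, and $\xi\coloneqq d_1^2+d_2^2=2-4\sigma^2$ satisfies $0\le\xi<0.42$.

We have $z=x/\sigma$ and $y=2x^2-\xi/2$, so \eqref{Eq:F} gives
\[
 F-\Phi(z)\ =\ \frac14+\frac\xi8+\Big(\frac x2-\frac{x^2}2-\Phi(z)+\frac12\Big).
\]
If $x\ge0$, then $0\le z<\frac12$, and the concavity of $\Phi$ on $[0,\frac12]$ yields $\Phi(z)-\frac12\ge0.38\,z\ge x/2$. So the bracket is nonpositive. If $x<0$, then the bracket is at most
\[
 \Big(\frac{0.4}{0.63}-\frac12\Big)|x|-\frac{x^2}2\ \le\ \frac{0.135^2}2\ <\ 0.01 .
\]
In either case, $F-\Phi(z)<0.26+\xi/8$.

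On the other hand, $\beta\ge(2-\xi^2)/8$ by \eqref{Eq:moments}. For $0\le\xi\le\frac23$, we have $1-\frac{\xi^2}2\ge(1-\frac\xi2)(1+\frac\xi4)$ and $(1-\frac\xi2)^{-1/2}\ge1+\frac\xi4$. Hence
\[
 \frac{C\beta}{\sigma^3}\ \ge\ \frac{0.37}{\sqrt2}\cdot\frac{1-\xi^2/2}{(1-\xi/2)^{3/2}}
 \ \ge\ 0.26\,\Big(1+\frac\xi4\Big)^2\ \ge\ 0.26+0.13\,\xi .
\]
This contradicts \eqref{Eq:value}, and part (b) is proved.

\smallskip
(a) Translations change none of $\|F-G\|_\infty$, $\sigma$, and $\beta$. So part (b) and \eqref{Eq:Schulz} give $C_n\le\CE$ for every $n$, which is \eqref{Eq:Main}. Esseen's binomial example in~\cite{Esseen} shows that the constant cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
(a) We may assume that $a_j=0$ and $h=1$. If the law of each $Y_j$ is a translated Bernoulli convolution, then so is the law of their sum. By Lemma~\ref{Lem:CK}, the third centred absolute moments of the Bernoulli factors of $Y_j$ add up to at most $\E|Y_j-\E Y_j|^3$. Hence \eqref{Eq:Main} implies the claim in this case. The general case follows by passing to the limit at every non-integer point and using the right continuity of $F-G$.

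(b) The zeros are nonpositive, so the generating function is a product of factors $s\mapsto q_j+p_js$, and the law is a Bernoulli convolution. Its fourth cumulant is $\kappa_4=\sum_jp_jq_j(1-6p_jq_j)$, and hence
\[
 \beta\ =\ \sum_jp_jq_j(1-2p_jq_j)\ =\ \frac{2\sigma^2+\kappa_4}3 .
\]
The claims now follow from Theorem~\ref{Thm:Main}(a) and \eqref{Eq:rho}.

(c) Apply \eqref{Eq:Main} to the first $n$ factors and let $n\to\infty$.
\end{proof}

\end{document}
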